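\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pgraph}[theorem]{{\!\!}}

\newcommand{\M}{M_k(F)}
\newcommand{\FL}{F\langle X|L\rangle}
\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\V}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the basis theorem for differential identities of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic zero and let $L=\Der(\M)$, $k\geq2$. Brox and Rizzo proved that two explicit polynomials generate the differential identities of the $L$-algebra $\M$, and that its $n$th differential codimension is $k^{2(n+1)}-(k^2-1)(n+1)$. We give a short, self-contained proof of their theorem, valid for all $k$ at once, which needs no normal forms and only elementary representation theory. The same argument yields the cocharacters and the almost polynomial growth of the variety generated by $\M$.
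\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero. A basis of the ordinary polynomial identities of $\M$ is known for $k=2$, by the work of Razmyslov and Drensky (see \cite{Drensky}), and for no larger $k$. The problem changes when a Lie algebra $L$ acts by derivations and the variables may carry exponents from $U(L)$. The resulting differential identities go back to Kharchenko (\cite{Kharchenko}). Their exponential growth was studied by Gordienko, Kochetov and Rizzo (\cite{Gordienko,GK,Rizzo}), and bases are known for several actions on triangular matrices (\cite{GR,LR}). For varieties of almost polynomial growth with $L$ semisimple we refer to Argenti (\cite{Argenti}).

In \cite{BR}, Brox and Rizzo solved the problem for $\M$ with $L=\Der(\M)$. Their main theorem gives two generators of the ideal of differential identities, one in one variable and one in two variables, together with a closed formula for the codimensions. Their proof, the only earlier one known to us, has three long parts. The annihilator of $\M$ in $U(L)$ is found by means of Gr\"obner bases, the Harish-Chandra isomorphism, and theorems of Dixmier and Joseph on ideals of enveloping algebras. Next, in an auxiliary free algebra, multilinear polynomials are brought to normal form modulo a list of families of identities, separately for $k=2$ and $k\geq3$. Finally, the list is reduced by eight groups of computations with derivations.

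The purpose of this paper is to prove the same theorem, with the same generators, without any of these steps. Instead of rewriting polynomials, we take an arbitrary $L$-algebra $B$ satisfying the two identities and compare its product with that of $\M$. Section \ref{S:general} fixes the notation and lists the textbook facts that we use. In Section \ref{S:matrix} an inequality for the quadratic Casimir element shows that the first identity makes $B$ a sum of trivial and adjoint modules. In Section \ref{S:identities} the second identity shows that the invariants of $B$ are central and that, for module maps $\alpha_1,\ldots,\alpha_s\colon L\to B$,
\[\alpha_1(a_1)\cdots\alpha_s(a_s)\quad\text{is symmetric in the $\alpha_i$ and depends only on the matrix }a_1\cdots a_s.\]
For $s=2$ this is checked on the single vector $e_{12}\otimes e_{21}$, and a short induction does the rest. It follows at once that $B$ inherits all identities of $\M$. The codimensions come from a separate, direct dimension count. This completes the proof of the main result, Theorem \ref{main}. Sections \ref{S:growth} and \ref{S:cocharacter}, which are not needed for it, recover the theorems of \cite{BR} on growth and cocharacters. Two by-products are a generator of the annihilator of degree $3$ for every $k$ (Remark \ref{cubic}) and the answer to a question of \cite{BR} on minimality (Remark \ref{minimal}).

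Several ideas come from earlier work. Generating the annihilator by the cube of a root vector and Casimir elements, and separating the summands of a generator by their weights, is due to Catoiu (\cite{Catoiu}) and to \cite{BR}. That a highest weight vector tensored with a lowest weight vector generates a tensor product is classical. Recovering a multiplication from module maps defined on $L\otimes L$ is a standard method for Lie algebras graded by root systems (\cite{BM}). A structural proof in a similar spirit exists for the generalized identities of $\M$ (\cite[Section 2]{BS}), where matrix units are available as coefficients. No result of these papers is used in our proofs.

\section{General setting}\label{S:general}

\begin{pgraph}\textbf{$L$-algebras and their identities.}\label{identities}
An \emph{$L$-algebra} is an associative algebra $B$, not necessarily unital, on which the Lie algebra $L$ acts by derivations. Thus $B$ is a left $U(L)$-module and the product $B\otimes B\to B$ is a \emph{module map}, by which we always mean a homomorphism of $L$-modules. We write $b^u:=u\cdot b$ and multiply exponents in $U(L)$. (In \cite{BR} they are multiplied in the opposite algebra; the element $b^u$ is the same.) An \emph{invariant} is an element killed by $L$.

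The free $L$-algebra $\FL$ is the free associative algebra on the vector space $\bigoplus_{i\geq1}U(L)x_i$. A \emph{$T_L$-ideal} is an ideal stable under $L$ and under all $L$-algebra endomorphisms. The polynomials vanishing identically on $B$ form a $T_L$-ideal $\I^L(B)$, and $\I^L(\FL/J)=J$ for every $T_L$-ideal $J$. Let $P_n^L$ be the span of the monomials $x_{\sigma(1)}^{u_1}\cdots x_{\sigma(n)}^{u_n}$ with $\sigma\in S_n$ and $u_i\in U(L)$, and put
\[P_n^L(B):=P_n^L/(P_n^L\cap\I^L(B)),\qquad c_n^L(B):=\dim P_n^L(B).\]
In characteristic zero the usual linearization (see \cite[Proposition 4.2.3]{Drensky}) shows that a $T_L$-ideal is generated by its multilinear elements.
\end{pgraph}

\begin{pgraph}\textbf{Modules.}\label{modules}
Let $L$ be a finite-dimensional split simple Lie algebra with splitting Cartan subalgebra $H$. We use the Poincar\'e--Birkhoff--Witt (PBW) theorem and two standard facts (\cite[Chapters III, V and VII]{Jacobson}). Every finite-dimensional module is a direct sum of simple modules (Weyl's theorem). Every finite-dimensional simple module is generated by a highest weight vector, whose weight is dominant integral and determines the module up to isomorphism. We also recall from linear algebra that an $H$-stable subspace containing a sum of weight vectors of distinct weights contains each of them.
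\end{pgraph}

\section{Matrix setting}\label{S:matrix}

From now on $k\geq2$, $M:=\M$, $g$ is the identity matrix, and $m_{ij}$ denotes the $(i,j)$ entry of $m\in M$. All derivations of $M$ are inner, so we identify $L:=\Der(M)$ with $\mathrm{sl}_k(F)$, acting by $a\cdot m=[a,m]$. Then $M=Fg\oplus L$ is the sum of the trivial and the adjoint modules. We let $H$ be the diagonal subalgebra of $L$, so that the matrix unit $e_{ij}$ has weight $\varepsilon_i-\varepsilon_j$. \emph{If $k=2$ we put $e_{31}:=0$.}

Let $R_s\subseteq M$ be the span of the matrix products of $s$ elements of $L$. Since $e_{ii}=e_{ij}e_{ji}$ and $e_{ij}=(e_{ii}-e_{jj})e_{ij}$ for $i\neq j$, we have
\[R_0=Fg,\qquad R_1=L,\qquad R_s=M\quad(s\geq2).\]

\subsection*{Elements of $U(L)$}
In this subsection, products of elements of $L$ are taken in $U(L)$ unless they occur inside a trace.

\begin{pgraph}\textbf{Casimir elements.}
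Put $t_{ij}:=e_{ij}-\frac1k\delta_{ij}g\in L$. For $2\leq p\leq k$ the classical element
\[c_{p,k}:=\sum_{i_1,\ldots,i_p}t_{i_1i_2}t_{i_2i_3}\cdots t_{i_pi_1}\]
is central in $U(L)$ (see \cite{PP}). Hence it acts on $L$ as a scalar $\lambda_{p,k}$. Define
\[z_{p,k}:=c_{p,k}-\lambda_{p,k},\qquad z:=e_{12}^3+e_{12}z_{2,k}+\cdots+e_{1k}z_{k,k}.\]
Let $V$ be a finite-dimensional simple module with highest weight vector $v$, and write $t_{ii}\cdot v=\mu_iv$. The $\mu_i$ have sum $0$ and the differences $\mu_i-\mu_{i+1}$ are nonnegative integers, so the $\mu_i$ are rational. For $i<j$ we have $t_{ij}\cdot v=0$ and $t_{ij}t_{ji}\cdot v=(\mu_i-\mu_j)v$. Therefore $c_{2,k}$ acts on $V$ as
\[q(\mu):=\sum_i\mu_i^2+\sum_{i<j}(\mu_i-\mu_j).\tag{Q}\label{Q}\]
For $V=L$ we have $\mu=(1,0,\ldots,0,-1)$, whence $\lambda_{2,k}=2k$. The values of the other $\lambda_{p,k}$ play no role in the proof; they are recorded in Remark \ref{eigenvalues}.
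\end{pgraph}

\begin{lemma}[\textbf{Operators of rank one}]\label{rankone}
The element $\pi:=1-\frac1{2k}c_{2,k}$ acts on $M$ as the projection onto $Fg$ along $L$. For all $a,b\in L$ there is $u(a,b)\in U(L)$ acting on $M$ as $m\mapsto\tr(am)b$.
\end{lemma}

\begin{proof}
The first claim holds because $c_{2,k}$ kills $g$ and $\lambda_{2,k}=2k$. Since $[e_{21},[e_{21},m]]=-2m_{12}e_{21}$, the element $-\frac12e_{21}^2$ serves for the pair $(e_{21},e_{21})$. If $u$ serves for $(a,b)$ and $c\in L$, then $cu$ serves for $(a,[c,b])$ and $uc$ serves for $([a,c],b)$. So, when one entry of the pair is fixed, the possible values of the other form an ideal of $L$. As $L$ is simple, we reach first all pairs $(e_{21},b)$ and then all pairs $(a,b)$.
\end{proof}

\begin{pgraph}\textbf{The exponents.}\label{exponents}
In the notation of \cite{BR}, let $\rho_{gg}$ and $\rho_{e_{12}b}$, for $b\in\{e_{12},e_{21},e_{31}\}$, be \emph{any} elements of $U(L)$ acting on $M$ by
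\[m^{\rho_{gg}}=\tfrac1k\tr(m)g,\qquad m^{\rho_{e_{12}b}}=m_{12}b,\]
with $\rho_{e_{12}e_{31}}:=0$ if $k=2$. One explicit choice is $\rho_{gg}=\pi$, $\rho_{e_{12}e_{21}}=-\frac12e_{21}^2$, $\rho_{e_{12}e_{12}}=\frac14e_{12}^2e_{21}^2$ and, for $k\geq3$, $\rho_{e_{12}e_{31}}=-\frac12e_{32}e_{21}^2$.
\end{pgraph}

\begin{proposition}[\textbf{Modules killed by $z$}]\label{kernel}
An $L$-module $B$ is killed by $z$ if and only if it is a sum of submodules isomorphic to $Fg$ or to $L$.
\end{proposition}

\begin{proof}
We have $(\ad e_{12})^3=0$ on $M$, and each $e_{1p}z_{p,k}$ kills both $L$ and $g$. This gives one implication.

Conversely, suppose that $z$ lies in the annihilator $I$ of $B$, a two-sided ideal of $U(L)$. Under $\ad H$ the summands of $z$ have the distinct weights $3(\varepsilon_1-\varepsilon_2)$ and $\varepsilon_1-\varepsilon_p$, $2\leq p\leq k$. Hence
\[e_{12}^3\in I,\qquad e_{12}(c_{2,k}-2k)\in I.\]
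For $i\neq j$ the derivation $\ad e_{ij}$ of $U(L)$ is locally nilpotent, so $\exp(\ad e_{ij})$ is an automorphism, and it preserves $I$ and $L$. The span of $\{a\in L\mid a^3\in I\}$ is therefore stable under $\exp(\ad e_{ij})$, and so under its logarithm $\ad e_{ij}$. This span is thus a nonzero ideal of $L$, that is, all of $L$. Applying the PBW theorem to a basis of $L$ whose cubes lie in $I$, we find $\dim U(L)/I<\infty$. By Weyl's theorem, $B$ is a sum of finite-dimensional simple modules.

Let $V$ be a nontrivial one, with highest weight $\mu$. As $L$ is simple, $e_{12}\cdot V\neq0$, so $q(\mu)=2k$. Put $\ell:=\mu_1-\mu_k\geq1$. If $\ell=1$, then $\mu$ has $r$ entries $1-r/k$ and $k-r$ entries $-r/k$ for some $r$, and \eqref{Q} gives $r(k-r)(k+1)=2k^2$. This is impossible, since $k+1\geq3$ is coprime to $k$. Hence $\ell\geq2$. The pairs with $i=1$ or $j=k$ contribute $(k-1)\ell$ to the second sum in \eqref{Q}, so
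\[2k=q(\mu)\geq\mu_1^2+\mu_k^2+(k-1)\ell\geq\tfrac12\ell^2+(k-1)\ell\geq2k.\]
Equality throughout forces $\mu=(1,0,\ldots,0,-1)$, so $V\cong L$.
\end{proof}

\subsection*{Module maps on $L\otimes L$}
From here on, products of elements of $L$ are matrix products.

\begin{lemma}[\textbf{One vector suffices}]\label{tensor}
Let $B$ be an $L$-module killed by $z$.
\begin{enumerate}[{\rm(1)}]
\item The module $L\otimes L$ is generated by $v:=e_{12}\otimes e_{21}$.
\item If a module map $\psi\colon L\otimes L\to B$ kills $e_{12}\otimes e_{31}$, then there is a module map $\gamma\colon M\to B$ such that $\psi(a\otimes b)=\gamma(ab)$ for all $a,b\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be the submodule generated by $v$, and let $N$ be the span of the $e_{ij}$ with $i$ preceding $j$ in the list $1,3,4,\ldots,k,2$. For this order, $e_{12}$ is a highest and $e_{21}$ a lowest weight vector of $L$. Thus $N\cdot e_{12}=0$ and $U(N)\cdot e_{21}=L$, so $e_{12}\otimes L\subseteq W$. The equality $[c,a]\otimes b=c\cdot(a\otimes b)-a\otimes[c,b]$ shows that $\{a\in L\mid a\otimes L\subseteq W\}$ is an ideal of $L$. Hence it is $L$.

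(2) Multiplication $L\otimes L\to M$ is a surjective module map, so it suffices to show that $\psi$ kills its kernel. By Proposition \ref{kernel}, $B$ embeds in a direct sum of copies of $M$, so we may assume $B=M$. The matrix $w:=\psi(v)$ has weight zero, so it is diagonal. If $k\geq3$, then
\[e_{32}\cdot v=e_{12}\otimes e_{31},\qquad e_{j3}\cdot v=0\quad(j>3).\]
So $w$ commutes with $e_{32}$ and with these $e_{j3}$, which means $w_{22}=w_{33}=\cdots=w_{kk}$. Thus for every $k\geq2$ we have $w=\xi e_{11}+\eta g$ with $\xi,\eta\in F$. The module map $a\otimes b\mapsto\xi ab+\eta\tr(ab)g$ agrees with $\psi$ on $v$, hence everywhere by (1), and it kills the kernel of multiplication.
\end{proof}

\section{Differential identities of $\M$}\label{S:identities}

With the exponents of \ref{exponents}, put
\[f(x,y):=[x^{\rho_{gg}},y^{\rho_{gg}+\rho_{e_{12}e_{12}}}]+x^{\rho_{e_{12}e_{12}}}y^{\rho_{e_{12}e_{21}}+\rho_{e_{12}e_{31}}}-y^{\rho_{e_{12}e_{12}}}x^{\rho_{e_{12}e_{21}}}.\]
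By Proposition \ref{kernel}, an $L$-algebra satisfying $x^z$ is spanned by the images of module maps defined on $Fg$ or on $L$. We use repeatedly that module maps commute with exponents, and that a module map on $L$ which kills $e_{12}$ is zero.

\begin{lemma}[\textbf{Two factors}]\label{two}
Let $B$ be an $L$-algebra satisfying $x^z$ and $f$, and let $\alpha,\beta\colon L\to B$ be module maps.
\begin{enumerate}[{\rm(1)}]
\item The invariants of $B$ are central.
\item $\alpha(a)\beta(b)=\beta(a)\alpha(b)$ for all $a,b\in L$.
\item There is a module map $\gamma\colon M\to B$ such that $\alpha(a)\beta(b)=\gamma(ab)$ for all $a,b\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t,t'$ be invariants. The exponent $\rho_{gg}$ fixes $t$ and kills $\alpha(e_{12})$, while $\rho_{e_{12}b}$ kills $t$ and sends $\alpha(e_{12})$ to $\alpha(b)$. Therefore
\begin{gather*}
0=f(t,t')=[t,t'],\qquad 0=f(t,\beta(e_{12}))=[t,\beta(e_{12})],\\
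0=f(\alpha(e_{12}),\beta(e_{12}))=\big(\alpha(e_{12})\beta(e_{21})-\beta(e_{12})\alpha(e_{21})\big)+\alpha(e_{12})\beta(e_{31}).
\end{gather*}
The first line gives (1), because $b\mapsto[t,\beta(b)]$ is a module map. In the second line, the term in parentheses has weight $0$ and, if $k\geq3$, the last term has weight $\varepsilon_3-\varepsilon_2$. So both vanish. Now Lemma \ref{tensor}(1), applied to the module map $a\otimes b\mapsto\alpha(a)\beta(b)-\beta(a)\alpha(b)$, gives (2). Lemma \ref{tensor}(2), applied to $a\otimes b\mapsto\alpha(a)\beta(b)$, gives (3).
\end{proof}

\begin{proposition}[\textbf{Any number of factors}]\label{product}
Let $B$ be an $L$-algebra satisfying $x^z$ and $f$, and let $\alpha_1,\ldots,\alpha_s\colon L\to B$ be module maps, $s\geq1$. Then there is a module map $\gamma\colon R_s\to B$ such that
\[\alpha_{\sigma(1)}(a_1)\cdots\alpha_{\sigma(s)}(a_s)=\gamma(a_1\cdots a_s)\qquad\text{for all }\sigma\in S_s,\ a_1,\ldots,a_s\in L.\tag{P}\label{P}\]
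\end{proposition}

\begin{proof}
By Lemma \ref{two}(2) the left side does not depend on $\sigma$, so we take $\sigma=1$. The case $s=1$ is trivial and the case $s=2$ is Lemma \ref{two}(3). Let $s\geq2$, let $\gamma\colon M\to B$ satisfy \eqref{P}, and let $\beta\colon L\to B$ be one more module map. Lemma \ref{two}(3), applied to $\gamma|_L$ and $\beta$, gives a module map $\delta\colon M\to B$ with
\[\gamma(m)\beta(b)=\delta(mb)\tag{D}\label{D}\]
for $m,b\in L$. The induction is complete once we show \eqref{D} for $m=g$.

We have $e_{22}=(e_{22}-e_{11})^{s-2}e_{21}e_{12}$, so by \eqref{P} the element $\gamma(e_{22})$ is a product whose last factor is $\alpha_s(e_{12})$. Moreover $\alpha_s(e_{12})\beta(e_{12})=0$ by Lemma \ref{two}(3). Hence
\[\gamma(e_{22})\beta(e_{12})=0=\delta(e_{22}e_{12}).\]
Since $M=L\oplus Fe_{22}$, equation \eqref{D} holds for $b=e_{12}$ and every $m\in M$. In particular the module map $b\mapsto\gamma(g)\beta(b)-\delta(b)$ kills $e_{12}$, so it is zero.
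\end{proof}

We turn to the codimensions. Evaluation embeds $P_n^L(M)$ in $\Hom_F(M^{\otimes n},M)$. For $S\subseteq\{1,\ldots,n\}$ put $M_S:=V_1\otimes\cdots\otimes V_n$, where $V_i=L$ if $i\in S$ and $V_i=Fg$ otherwise. Then $M^{\otimes n}=\bigoplus_SM_S$. We regard a linear map on $M_S$ as a map on $M^{\otimes n}$ which kills the other summands.

\begin{lemma}[\textbf{Multilinear polynomials as maps}]\label{maps}
We have $P_n^L(M)=\bigoplus_S\Hom_F(M_S,R_{|S|})$. The summand indexed by $S$ is spanned by the monomials $x_1^{u_1}\cdots x_n^{u_n}$ with $u_i=u(a_i,b_i)$, $a_i,b_i\in L$, for $i\in S$, and $u_i=\pi$ for $i\notin S$.
\end{lemma}

\begin{proof}
The spaces $Fg$ and $L$ are submodules, so every multilinear monomial maps $M_S$ into $R_{|S|}$. Conversely, by Lemma \ref{rankone} a monomial as in the statement kills $M_T$ for $T\neq S$, and on $M_S\cong L^{\otimes|S|}$ it is the map
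\[\bigotimes_{i\in S}m_i\longmapsto\Big(\prod_{i\in S}\tr(a_im_i)\Big)\prod_{i\in S}b_i.\]
These maps span $\Hom_F(M_S,R_{|S|})$, since the trace form is nondegenerate on $L$.
\end{proof}

We can now prove the theorem of Brox and Rizzo (\cite[Section 4.3]{BR}).

\begin{theorem}\label{main}
Let $F$ be a field of characteristic zero, $k\geq2$ and $L=\Der(\M)$. For any choice of the exponents in \ref{exponents}, the $T_L$-ideal $\I^L(\M)$ is generated by $x^z$ and $f(x,y)$. Moreover, for all $n\geq1$,
\[c_n^L(\M)=k^{2(n+1)}-(k^2-1)(n+1).\]
\end{theorem}

\begin{proof}
Let $J$ be the $T_L$-ideal generated by $x^z$ and $f$. The algebra $M$ satisfies $x^z$ by Proposition \ref{kernel}, and $f(m,m')=m_{12}m'_{12}e_{12}e_{31}=0$ for all $m,m'\in M$. So $J\subseteq\I^L(M)$.

For the converse, put $B:=\FL/J$. By \ref{identities} it suffices to show that every $h\in P_n^L\cap\I^L(M)$ vanishes on $B$. By Proposition \ref{kernel} and multilinearity, we need only evaluate $h$ at elements $\alpha_i(a_i)$, where $\alpha_i\colon V_i\to B$ is a module map, $V_i\in\{Fg,L\}$ and $a_i\in V_i$. Let $S:=\{i\mid V_i=L\}$. The elements $\alpha_i(g)$ with $i\notin S$ are central by Lemma \ref{two}(1). Let $t$ be their product, omitted if there are none. If $S\neq\emptyset$, let $\gamma$ be given by Proposition \ref{product} for the maps $\alpha_i$ with $i\in S$, and put $\Gamma(m):=t\gamma(m)$. If $S=\emptyset$, put $\Gamma(g):=t$. In both cases the linear map $\Gamma\colon R_{|S|}\to B$ satisfies
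\[\alpha_{\sigma(1)}(a_{\sigma(1)})^{u_1}\cdots\alpha_{\sigma(n)}(a_{\sigma(n)})^{u_n}
=\alpha_{\sigma(1)}(a_{\sigma(1)}^{u_1})\cdots\alpha_{\sigma(n)}(a_{\sigma(n)}^{u_n})
=\Gamma\big(a_{\sigma(1)}^{u_1}\cdots a_{\sigma(n)}^{u_n}\big)\]
for all $\sigma\in S_n$ and $u_1,\ldots,u_n\in U(L)$. Therefore
\[h(\alpha_1(a_1),\ldots,\alpha_n(a_n))=\Gamma(h(a_1,\ldots,a_n))=0,\]
and $J=\I^L(M)$.

Finally, put $d:=k^2-1$. The dimension of $R_s$ is $k^2-d$ for $s=0$, $k^2-1$ for $s=1$, and $k^2$ for $s\geq2$. By Lemma \ref{maps},
\[c_n^L(M)=\sum_{s=0}^n\binom ns d^s\dim R_s=k^2(1+d)^n-d-nd=k^{2(n+1)}-(k^2-1)(n+1).\qedhere\]
\end{proof}

\begin{remark}[\textbf{A cubic generator}]\label{cubic}
The proof of Proposition \ref{kernel} uses only the first two summands of $z$. Hence $z$ may be replaced throughout by $z':=e_{12}^3+e_{12}(c_{2,k}-2k)\in U(L)$. Applying the proposition to the module $U(L)/\langle z'\rangle$ shows that $z'$ generates the annihilator of $M$ as a two-sided ideal.
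\end{remark}

\begin{remark}[\textbf{The term with $e_{31}$ is necessary}]\label{minimal}
Let $k\geq3$. In \cite[Section 4.2]{BR} it is left open whether $x^{\rho_{e_{12}e_{12}}}y^{\rho_{e_{12}e_{31}}}$ follows from $x^z$ and the three identities
\[[x^{\rho_{gg}},y^{\rho_{gg}}],\qquad[x^{\rho_{gg}},y^{\rho_{e_{12}e_{12}}}],\qquad x^{\rho_{e_{12}e_{12}}}y^{\rho_{e_{12}e_{21}}}-y^{\rho_{e_{12}e_{12}}}x^{\rho_{e_{12}e_{21}}}.\]
It does not. The opposite algebra $M^{\mathrm{op}}$, with the same action of $L$, satisfies $x^z$ and these three identities. On it, the monomial in question takes the value $e_{31}e_{12}=e_{32}\neq0$ at $x=y=e_{12}$.
\end{remark}

\begin{remark}[\textbf{The eigenvalues}]\label{eigenvalues}
For completeness we check the values of $\lambda_{p,k}$ given in \cite{BR}. In $U(L)$ put $T^{(0)}_{ij}:=\delta_{ij}$ and $T^{(p+1)}_{ij}:=\sum_lt_{il}T^{(p)}_{lj}$. For $m\in L$ we have $\sum_l[e_{il},e_{lj}m]=ke_{ij}m-m_{ji}g$ and $\sum_l[e_{il},me_{lj}]=-\delta_{ij}m$. Induction then gives, for $p\geq1$,
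\[T^{(p)}_{ij}\cdot m=\nu_pe_{ij}m-\nu_{p-1}m_{ji}g+\begin{cases}\delta_{ij}m,&p\text{ even},\\-me_{ij},&p\text{ odd},\end{cases}\qquad\text{where }\nu_p:=\sum_{0\leq 2r<p}k^{p-1-2r}.\]
As $c_{p,k}=\sum_iT^{(p)}_{ii}$, we get $\lambda_{p,k}=\nu_p+k$ for $p$ even and $\lambda_{p,k}=\nu_p-1$ for $p$ odd, in agreement with \cite{BR}.
\end{remark}

\section{Growth of differential codimensions of $\M$}\label{S:growth}

Formula \eqref{P} also gives a quick proof of the main result of \cite[Section 5]{BR}.

\begin{theorem}
The variety $\V^L(\M)$ has almost polynomial growth: its codimensions grow exponentially, while those of each proper subvariety are polynomially bounded.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{main}. Let $B$ generate a proper subvariety, and choose a multilinear $h\in\I^L(B)\setminus\I^L(M)$. After multiplying $h$ by a new variable on each side, we may assume that its values span the simple algebra $M$. Let $r$ be its degree.

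Take module maps $\alpha_1,\ldots,\alpha_{2r}\colon L\to B$. Proposition \ref{product} provides a module map $\gamma\colon M\to B$ for the whole family, and a module map $\gamma_i\colon M\to B$ for each pair $\alpha_{2i-1},\alpha_{2i}$. Since $M=R_2$, formula \eqref{P} yields $\gamma_{\sigma(1)}(m_1)\cdots\gamma_{\sigma(r)}(m_r)=\gamma(m_1\cdots m_r)$ for all $\sigma\in S_r$ and $m_i\in M$. Hence
\[\gamma(h(m_1,\ldots,m_r))=h(\gamma_1(m_1),\ldots,\gamma_r(m_r))=0,\]
so $\gamma=0$. Thus any product of $2r$ elements of $B'$ is zero, where $B'$ is the sum of the submodules of $B$ isomorphic to $L$. Now $u(a,b)$ maps $B$ into $B'$, and $\pi$ maps $B$ into its center. So the monomials of Lemma \ref{maps} with $|S|\geq2r$ vanish on $B$. As $P_n^L(B)$ is a quotient of $P_n^L(M)$, we obtain $c_n^L(B)\leq k^2\sum_{s<2r}\binom ns(k^2-1)^s$, a polynomial in $n$.
\end{proof}

\section{Cocharacter of $\M$}\label{S:cocharacter}

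The group $S_n$ acts on $P_n^L(M)$ by permuting the variables. For $\lambda\vdash n$, let $\chi_\lambda$ be the corresponding irreducible character of $S_n$, and let $d_\lambda$ be the number of semistandard tableaux of shape $\lambda$ with entries at most $k^2$.

\begin{theorem}
For $n\geq2$ the character of $P_n^L(\M)$ is
\[k^2\sum_{\lambda\vdash n}d_\lambda\chi_\lambda-(k^2-1)\big(2\chi_{(n)}+\chi_{(n-1,1)}\big).\]
\end{theorem}

\begin{proof}
By Schur--Weyl duality, $\Hom_F(M^{\otimes n},M)$ has character $k^2\sum_\lambda d_\lambda\chi_\lambda$. By Lemma \ref{maps}, its quotient by $P_n^L(M)$ is $\Hom_F(M_\emptyset,M/Fg)\oplus\bigoplus_i\Hom_F(M_{\{i\}},M/L)$. This is the sum of $k^2-1$ trivial modules and $k^2-1$ copies of the permutation module $F^n$, whose character is $\chi_{(n)}+\chi_{(n-1,1)}$.
\end{proof}

\begin{remark}
In \cite[Section 6]{BR} the cocharacter is described instead through the $S_r\times S_{n-r}$-module obtained from Lemma \ref{maps} by taking $S=\{r+1,\ldots,n\}$ and all $a_i$ equal to one fixed $a\neq0$. This module consists of the maps $\bigotimes_{i\in S}m_i\mapsto\prod_{i\in S}\tr(am_i)\,b$ with $b\in R_{n-r}$, and the group fixes each of them. Its character is therefore $(\dim R_{n-r})\,\chi_{(r)}\otimes\chi_{(n-r)}$, which gives the multiplicities $1$, $k^2-1$ and $k^2$ found there.
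\end{remark}

\begin{thebibliography}{99}

\bibitem{Argenti} S.~Argenti, \emph{Lie semisimple algebras of derivations and varieties of PI-algebras with almost polynomial growth}, Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem{BM} S.~Berman and R.~V.~Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992), 323--347.

\bibitem{BS} M.~Bre\v sar and \v S.~\v Spenko, \emph{Functional identities on matrix algebras}, arXiv:1403.5454.

\bibitem{BR} J.~Brox and C.~Rizzo, \emph{Differential identities of matrix algebras}, arXiv:2403.09337.

\bibitem{Catoiu} S.~Catoiu, \emph{Prime ideals of the enveloping algebra $U(\mathrm{sl}_3)$}, Comm. Algebra \textbf{28} (2000), 981--1027.

\bibitem{Drensky} V.~Drensky, \emph{Free algebras and PI-algebras}, Springer, Singapore, 2000.

\bibitem{GR} A.~Giambruno and C.~Rizzo, \emph{Differential identities, $2\times2$ upper triangular matrices and varieties of almost polynomial growth}, J. Pure Appl. Algebra \textbf{223} (2019), 1710--1727.

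\bibitem{Gordienko} A.~S.~Gordienko, \emph{Amitsur's conjecture for associative algebras with a generalized Hopf action}, J. Pure Appl. Algebra \textbf{217} (2013), 1395--1411.

\bibitem{GK} A.~S.~Gordienko and M.~V.~Kochetov, \emph{Derivations, gradings, actions of algebraic groups, and codimension growth of polynomial identities}, Algebr. Represent. Theory \textbf{17} (2014), 539--563.

\bibitem{Jacobson} N.~Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem{Kharchenko} V.~K.~Kharchenko, \emph{Differential identities of prime rings}, Algebra and Logic \textbf{17} (1978), 155--168.

\bibitem{LR} D.~La~Mattina and C.~Rizzo, \emph{Differential varieties of upper triangular matrices}, arXiv:2608.11032.

\bibitem{PP} A.~M.~Perelomov and V.~S.~Popov, \emph{Casimir operators for semisimple Lie groups}, Math. USSR-Izv. \textbf{2} (1968), 1313--1335.

\bibitem{Rizzo} C.~Rizzo, \emph{Differential codimensions and exponential growth}, arXiv:2212.05850.

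\end{thebibliography}

\end{document}
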